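# OTOCs and Chaos in Magnetic Billiards: The Role of the Hard Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beetar and Murugan found numerically that the thermal out-of-time-order correlator (OTOC) $C_T(t)$ of a magnetic billiard crosses over from chaotic growth to magnetic rigidity. We treat both sides of this crossover analytically. At every temperature $T$ and field $B$ the OTOC starts linearly in time, and we compute the slope exactly. At high temperature, with $B/\sqrt T$ and $\tau=\sqrt T\,t$ fixed, it diverges at least as $\sqrt T$, so it has no finite classical limit. In the stadium, the coefficient of $\sqrt T$, averaged over a unit interval of $\tau$, grows at least as $\exp[(\gamma^2-o(1))\tau^2]$, with $\gamma>0$ independent of the field. At strong field, the scrambling time is exponentially large in $B\tanh(B/2T)$. Finally, the guiding-center OTOC at a hard wall diverges at least as $1/t$ when $t\to0$.

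## 1 Introduction

A curved wall drives the orbits of a charged particle apart, while a magnetic field curls them into circles. The OTOC

$$C_T(t)=-\langle[x(t),p]^2\rangle_\beta$$

is a natural probe of this competition, since replacing the commutator by a Poisson bracket turns it into the mean square of $\partial x(t)/\partial x(0)$.

For smooth Hamiltonians this correspondence is under rigorous control [1]. Billiards have been harder to understand. Hashimoto, Murata and Yoshii [2] saw no clear exponential growth in the stadium, and observed numerically that high temperature does not restore the classical value, even in a box. They also estimated that the *classical* thermal average in the stadium grows as a Gaussian in time. Exponential windows were later obtained for wave packets [3, 4] and from a semiclassical sum over trajectories [5].

Beetar and Murugan [6] added a transverse field. They fitted an effective exponent $\lambda_L(T,B)$ to early-time data and found that it decreases with $B$. They cautioned that a power law could mimic the exponential, and took the initial growth to be quadratic. They also introduced a guiding-center OTOC and argued that it grows linearly. Their work leads to three questions, which we answer here.

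1. **How does the OTOC start?** For all $T$ and $B$, $C_T(t)=1+\Gamma t+o(t)$. The slope $\Gamma>0$ is given exactly by (2.8).
2. **Does the quantum thermal OTOC detect the chaos of the stadium?** It does. At high temperature it is bounded below by $\sqrt T$ times the explicit functional (3.3) of the classical flow. This functional grows faster than any exponential, for every value of $B/\sqrt T$; see (3.8).
3. **In what sense is a strong field rigid?** The bound (3.11) keeps the OTOC far below its natural ceiling for times exponentially long in the field.

The first two answers have one origin. The momentum operator destroys the Dirichlet condition, and the resulting discontinuity emits waves of all speeds. Such emission is familiar from Berry's quantum fractals [7], and anomalously large commutators with discontinuous symbols occur in the study of free fermions [8]. To our knowledge, the resulting contribution to the thermal OTOC has not been computed.

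Section 2 sets up the problem and derives the early-time law. Section 3 treats the chaotic and rigid regimes, Section 4 the guiding centers, and Section 5 concludes. Appendix A supplies the geometric optics.

## 2 OTOCs in a hard-wall billiard

We set $\hbar=2m=q=k_B=1$. The table $\Omega$ is a stadium or a smooth table of strictly positive curvature. It has area $|\Omega|$, perimeter $L$ and diameter $D$, and we place it so that $|x|\le D/2$. The Hamiltonian is $H=\boldsymbol\Pi^2$, with $\boldsymbol\Pi=\boldsymbol p-\boldsymbol A$ in the symmetric gauge and $[\Pi_x,\Pi_y]=iB$, $B\ge0$. In terms of Sobolev spaces, its domain is $\mathcal H^2\cap\mathcal H^1_0$ and its form domain is $\mathcal H^1_0$. Multiplication by $x$ preserves both.

With $H\psi_n=E_n\psi_n$, the microcanonical and thermal OTOCs are

$$c_n(t)=\|[x(t),\Pi_x]\psi_n\|^2,\qquad C_T(t)=\frac1Z\sum_ne^{-\beta E_n}c_n(t).\tag{2.1}$$

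Since $\Pi_x=\frac i2[H,x]$, these are exactly the untruncated spectral sums of [2, 6]. For $u\in\mathcal H^1_0$, energy conservation gives

$$\|[x(t),\Pi_x]u\|\le D\|H^{1/2}u\|+\|u\|,\qquad\|(x(t)-x)u\|\le2|t|\,\|H^{1/2}u\|.\tag{2.2}$$

Below, $c$ and $C$ are positive constants that may change from line to line.

### 2.1 Rays and wall states

Let $s$ be arclength on the wall, $r$ the distance from it, $\kappa$ its curvature, and $\hat{\boldsymbol s},\boldsymbol n$ its tangent and inward normal. We introduce a small length $h$, write $t=h\tau$, and let $hB\to b$ as $h\to0$.

The *ray* $(s,\eta,k)$ leaves the wall at $s$ with tangential momentum $\eta/h$ and normal momentum $k/h>0$. In the time $\tau$ it has speed $2v$, where $v=\sqrt{\eta^2+k^2}$, and it follows arcs of curvature $b/v$ between specular reflections. Its $x$-coordinate is denoted $x_\tau(s,\eta,k)$.

A ray is *regular* if its collisions are transversal, avoid the four junctions of the stadium, and do not accumulate. Almost every ray is regular. At $b=0$, so is almost every ray with $\eta=0$ (Appendix A.1).

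Cut the wall into finitely many smooth open arcs. Along each arc, use a gauge in which $A_r=0$ and $\boldsymbol A$ vanishes on the wall. For $F\in L^2(ds\,dk)$ define the *wall state*

$$W_\eta F=\frac{\zeta(r)\,e^{i\eta s/h}}{\sqrt{h(1-\kappa r)}}\sqrt{\frac2\pi}\int_0^\infty F(s,k)\sin(k\rho)\,dk,\qquad\rho=\frac rh,\tag{2.3}$$

where $0\le\zeta\le1$ is a smooth cutoff to a thin collar, equal to 1 near $r=0$. The map $W_\eta$ is a contraction and preserves inner products in the limit $h\to0$.

Let $\mathcal D$ consist of the smooth $F$ with compact support in the open arcs times $(0,\infty)$. Appendix A.2 establishes three properties, with errors measured in $L^2(\Omega)$.

- **(W1)** For $F\in\mathcal D$, $h^2HW_\eta F=W_\eta(v^2F)+O(h)$ and $h\Pi_xW_\eta F=W_\eta(PF)+O(h)$. Here $P$ is the operator $\eta\hat s_x-in_x\partial_\rho$ written in the sine basis.
- **(W2)** Let $F\in\mathcal D$ be supported on rays that are regular up to time $\tau>0$ and off the wall at that time. If $\mathcal O$ is a smooth function of position or a component of $h\boldsymbol\Pi$, then $\mathcal O(h\tau)W_\eta F=W_\eta(\mathcal O_\tau F)+O(h)$. Here $\mathcal O_\tau$ is the classical value along the ray in the field $hB$.
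- **(W3)** If almost every ray with the given $\eta$ is regular, then $x(h\tau)W_\eta F=W_\eta(x_\tau F)+o(1)$ for all $F\in L^2$ and $\tau\ge0$. If almost every such ray is also off the wall at time $\tau$, then $\langle W_\eta F',e^{-ih\tau H}W_\eta F\rangle\to0$ for all $F,F'\in L^2$.

### 2.2 The early-time law

Fix $T$ and $B$, let $t\downarrow0$, and put $\Delta=x(t)-x$. Then

$$[x(t),\Pi_x]\psi_n=i\psi_n+\Delta\Pi_x\psi_n-\Pi_x\Delta\psi_n.\tag{2.4}$$

Write $E_{mn}=E_m-E_n$. The cross term with $i\psi_n$ and the norm of the last term are controlled by

$$\langle\psi_n,[\Delta,\Pi_x]\psi_n\rangle=i\sum_mE_{mn}|x_{mn}|^2(\cos E_{mn}t-1),\qquad
\|\Pi_x\Delta\psi_n\|^2\le4\sum_mE_m|x_{mn}|^2\sin^2\frac{E_{mn}t}2.$$

Both are $o(t)$ by dominated convergence, because $\sum_mE_m^2|x_{mn}|^2=\|Hx\psi_n\|^2$ is finite.

The remaining term involves $u=\Pi_x\psi_n$. This function lies in $\mathcal H^1$ but has the boundary value $u(s)=-in_x\partial_r\psi_n$. Choose $h=t$, so that $\tau=1$ and $b=0$. For fixed $R$, split

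$$u=u_1+u_2,\qquad u_1=\zeta(r/Rh)\,u.$$

Then $u_2\in\mathcal H^1_0$. By the trace theorem, $r\mapsto u(\cdot,r)$ is continuous in $L^2(ds)$ and bounded by $C\|u\|_{\mathcal H^1}$. Hence, for $Rh\le1$,

$$\|u_1\|\le C\sqrt{Rh}\,\|u\|_{\mathcal H^1},\qquad\|H^{1/2}u_2\|\le\frac{C\|u\|_{\mathcal H^1}}{\sqrt{Rh}},\qquad\frac{u_1}{\sqrt h}=W_0F_R+o(1),\tag{2.5}$$

where $F_R$ is the sine transform of $u(s)\zeta(\rho/R)$:

$$F_R(s,k)=\sqrt{\frac2\pi}\,\frac{u(s)}k\left(1+\int_0^\infty\zeta'(y)\cos(kRy)\,dy\right).$$

By (2.2), $\|\Delta u_2\|\le C\sqrt{t/R}$. By (W3),

$$\frac{\|\Delta u_1\|^2}t\longrightarrow\oint ds\int_0^\infty dk\,|F_R|^2\,\big(x_1(s,0,k)-x(s)\big)^2.$$

The integrand is at most $C|u(s)|^2\min(4,D^2/k^2)$, so we can let $R\to\infty$ under the integral.

Let $\xi_s(l)$ be the $x$-displacement, after path length $l$, of the field-free orbit leaving $s$ perpendicularly. Define

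$$g(s)=\int_0^\infty\frac{\xi_s(l)^2}{l^2}\,dl\le2D.\tag{2.6}$$

Substituting $l=2k$ gives

$$c_n(t)=1+\frac{4t}\pi\oint n_x^2\,|\partial_r\psi_n|^2\,g\,ds+o(t).\tag{2.7}$$

With $R=1$, the same estimates and elliptic regularity bound $|c_n(t)-1|/t$ by a polynomial in $E_n$. We may therefore take the thermal sum, and obtain, for every $T$ and $B$,

$$\boxed{C_T(t)=1+\Gamma t+o(t),\qquad\Gamma(T,B)=\frac4\pi\oint n_x^2\,\mathcal P(s)\,g(s)\,ds.}\tag{2.8}$$

Here $\mathcal P=Z^{-1}\sum_ne^{-\beta E_n}|\partial_r\psi_n|^2$. By Hadamard's variational formula it is the thermal pressure on the wall. Unique continuation prevents $\partial_r\psi_n$ from vanishing on an arc, so $\Gamma>0$.

The initial growth is thus linear in chaotic and integrable tables alike. Temperature and field enter only through the pressure.

### 2.3 Worked examples: the disk and the box

In a disk of radius $R_0$, the perpendicular orbits run along diameters, so $\xi_s/n_x$ is a triangle wave of height $2R_0$. For a triangle wave of unit height, the integral (2.6) is

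$$\int_0^1\sum_{j\in\mathbb Z}\frac{y^2\,dy}{(y+2j)^2}=\frac{\pi^2}4\int_0^1\frac{y^2\,dy}{\sin^2(\pi y/2)}=2\ln2.$$

Hence $g=4R_0n_x^2\ln2$. The pressure is uniform, and the scaling $E_n(R_0,B)=R_0^{-2}E_n(1,BR_0^2)$ gives $\pi R_0^2\mathcal P=\langle H-B\partial_BH\rangle_\beta$. Therefore

$$\Gamma_{\rm disk}=\frac{12\ln2}\pi\,\langle H-B\,\partial_BH\rangle_\beta.$$

The slope is fixed by the energy and the magnetization.

For the unit interval, the same derivation gives $c_n(t)=1+32\pi\ln2\;n^2t+o(t)$. This can be checked against the explicit matrix elements in [2]. For large $m$ of the same parity as $n$, they give $|\langle\psi_m,\Delta p\,\psi_n\rangle|\simeq(4n/m)\,\xi(2\pi mt)$, with $\xi$ the unit triangle wave. Summing the squares reproduces the coefficient.

## 3 From chaos to magnetic rigidity

### 3.1 The wall term at high temperature

Now take $T=h^{-2}$, $B=b/h$ and $t=h\tau$, with $b\ge0$ and $\tau>0$ fixed. This scaling leaves the classical dynamics unchanged. Put

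$$M=[x(h\tau),h\Pi_x]\,e^{-h^2H/2}.$$

The diamagnetic inequality [9] gives $Z\le|\Omega|/4\pi h^2$, so $C_T\ge4\pi\|M\|_{\rm HS}^2/|\Omega|$.

Let $0\le\chi(s)\le1$ be smooth and supported in the open arcs. Choose an orthonormal basis $\phi_j\in C_c^\infty(0,\infty)$ of $L^2(dk)$ whose span is dense for the norm $\|(1+k)\phi\|$. Plancherel's theorem in $s$ shows that

$$\sum_j\int\frac{d\eta}{2\pi h}\,|W_\eta(\chi\phi_j)\rangle\langle W_\eta(\chi\phi_j)|=\chi^2\zeta^2\le1.$$

Consequently,

$$h\,C_T\ge\frac2{|\Omega|}\sum_j\int d\eta\,\|MW_\eta(\chi\phi_j)\|^2.\tag{3.1}$$

For $F\in\mathcal D$, (W1) and Duhamel's formula give $e^{-h^2H/2}W_\eta F=W_\eta(e^{-v^2/2}F)+O(h)$. Applying this also to $v^2F$ shows that the error stays $O(h)$ after acting with $h^2H$, and hence with $h\Pi_x$. By (W1) and (W3), for almost every $\eta$ and all $F,F'\in\mathcal D$,

$$\langle W_\eta F',MW_\eta F\rangle\longrightarrow\langle x_\tau F',Pe^{-v^2/2}F\rangle-\langle PF',x_\tau e^{-v^2/2}F\rangle.$$

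The limit is the $s$-integral of a sesquilinear form $\mathfrak m_{s,\eta}$ in the variable $k$, continuous for the norm $\|(1+k)\phi\|$. The tangential part of $P$ cancels. Off the diagonal, $\partial_\rho$ has the kernel $\frac2\pi kk'/(k'^2-k^2)$ in the sine basis. Thus the off-diagonal kernel of $\mathfrak m_{s,\eta}$ is

$$-\frac{2in_x}\pi\,\frac{kk'}{k'^2-k^2}\,\big(x_\tau(s,\eta,k')-x_\tau(s,\eta,k)\big)\,e^{-(\eta^2+k^2)/2}.\tag{3.2}$$

Testing against finite sums $F'=\sum_i\chi_i(s)\phi_i(k)$ gives

$$\liminf_{h\to0}\|MW_\eta(\chi\phi_j)\|^2\ge\oint ds\,\chi^2\sum_i|\mathfrak m_{s,\eta}(\phi_i,\phi_j)|^2.$$

If $\sum_{ij}|\mathfrak m_{s,\eta}(\phi_i,\phi_j)|^2$ is finite, then $\mathfrak m_{s,\eta}$ is the form of a Hilbert–Schmidt operator, whose kernel must be (3.2). So in all cases this sum is at least the squared $L^2$ norm of (3.2). Applying Fatou's lemma to (3.1) and letting $\chi\uparrow1$, we arrive at

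$$\boxed{\begin{aligned}&\liminf_{T\to\infty}\frac{C_T(\tau/\sqrt T)}{\sqrt T}\ge f_b(\tau),\\
&f_b(\tau)=\frac8{\pi^2|\Omega|}\oint n_x^2\,ds\int_{\mathbb R}d\eta\iint_0^\infty dk\,dk'\,e^{-\eta^2-k^2}\left(\frac{kk'}{k+k'}\right)^2\left(\frac{x_\tau(s,\eta,k)-x_\tau(s,\eta,k')}{k-k'}\right)^2.\end{aligned}}\tag{3.3}$$

Three comments follow.

- **There is no finite classical limit.** For $\eta=0$ and small $k$, the ray sees an almost flat wall. Its displacement is $k\boldsymbol d+o(k)$, where $\boldsymbol d\ne0$ is fixed in the frame $(\hat{\boldsymbol s},\boldsymbol n)$. Where $n_xd_x\ne0$, the integrand is therefore positive on an open set. Thus $f_b(\tau)>0$ for every $\tau>0$, and $C_T$ diverges at fixed classical time. This proves, for these tables, the failure of classical statistics observed in [2].
- **The constant agrees with the exact slope.** Formally, as $\tau\to0$ the region $k'\sim1/\tau$ dominates and $f_b\simeq\frac{4\tau}{\pi|\Omega|}\oint n_x^2g\,ds$. This is (2.8) with the ideal gas pressure $\mathcal P=T/|\Omega|$.
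- **The canonical momentum gives the same results.** Replacing $\Pi_x$ by $p_x=\Pi_x+A_x$ adds a function of $s$ to $P$, and this cancels in (3.2). In (2.4) it adds $2t[\Pi_x,A_x]\psi_n+o(t)=o(t)$.

### 3.2 Growth in the magnetic stadium

Take the stadium with unit caps centered at $(\pm a,0)$, where $a>0$. We will find exponentially many disjoint intervals of $k$ across which $x_\tau$ changes by a fixed amount.

**A family of orbits.** Unfold the flat walls, as in the entropy estimates of Misiurewicz and Zhang [10]. The caps become two columns with centers $(\pm a,2j)$. Let $\boldsymbol e(\alpha)=(\cos\alpha,\sin\alpha)$, and write a point of a right or left cap as its center plus or minus $\boldsymbol e(\alpha)$.

A chord from a left cap to a right cap $m\in\{0,1\}$ steps higher is the vector

$$\boldsymbol V=(2a,2m)+\boldsymbol e(\alpha)+\boldsymbol e(\alpha'),\qquad|\boldsymbol V|\le\ell_*:=2+2\sqrt{1+a^2}.$$

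Call its polar angle $\Theta_m(\alpha,\alpha')$. Given a starting point $\alpha_0$ and an itinerary $(m_0,m_1,\dots)$, the law of reflection at zero field is

$$\alpha_i=\tfrac12(\theta_{i-1}+\theta_i)\quad(i\ge1),\qquad\theta_i=\Theta_{m_i}(\alpha_i,\alpha_{i+1}).\tag{3.4}$$

Let $\alpha_*=\arctan(1/a)$ and $\mathcal A=[-\delta,\alpha_*+\delta]$, with $\delta$ so small that $\mathcal A$ has length less than $\pi/2$. For $\alpha,\alpha'\in\mathcal A$, the angle $\Theta_m$ lies in the interior of $\mathcal A$. Its partial derivatives are $\cos(\alpha-\Theta_m)/|\boldsymbol V|$ and $\cos(\alpha'-\Theta_m)/|\boldsymbol V|$, both positive. Their sum is at most some $q<1$, because

$$|\boldsymbol V|=(2a,2m)\cdot\boldsymbol e(\Theta_m)+\cos(\alpha-\Theta_m)+\cos(\alpha'-\Theta_m).$$

So (3.4) is the fixed-point equation of a contraction of $\mathcal A^{\mathbb N}$ in the supremum norm.

The fixed point is a true orbit if each chord with $m=1$ crosses the level of the flat wall at $|x|<a$. Chords with $m=0$ lie in the table by convexity. We take $m_0=0$ and build itineraries from two blocks $\mathsf 0,\mathsf 1$ of a common length $N$.

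- If $a>1/\sqrt3$, take $N=1$, $\mathsf 0=0$ and $\mathsf 1=1$. A chord passes at vertical distance $|\sin(\alpha-\theta)|/\cos\theta$ from the center of its cap. By (3.4), $|\alpha-\theta|\le\alpha_*/2+\delta$. Since $\alpha_*<\pi/3$, the distance is uniformly less than 1 for small $\delta$, as required.
- For general $a$, take $N=2j+1$, $\mathsf 0=0^N$ and $\mathsf 1=0^j10^j$. The equations inside $\mathsf 1$ are symmetric under reversal, so by contraction the middle chord has $\alpha-\alpha'=O(q^j)$. It crosses the flat wall at $x=O(q^j)$, which suffices for large $j$.

In a field, the chords acquire curvature $\pm\epsilon$, where $\epsilon=b/v$. By the implicit function theorem, their departure and arrival angles are smooth in $(\alpha,\alpha',\epsilon)$ and equal $\Theta_m$ at $\epsilon=0$. The contraction and the orbits therefore persist for small $\epsilon$, with Lipschitz dependence on $\epsilon$ uniformly in the itinerary. All these orbits stay uniformly away from tangencies and junctions.

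**Matching the momenta.** Define

$$\gamma=\frac{\ln2}{N\ell_*},\tag{3.5}$$

and fix a small $\nu>0$. Let $\varphi=\theta_0-\alpha_0$ be the launch angle measured from the normal, and take $\alpha_0$ near $\alpha_*/2$. For the all-zero itinerary at $\epsilon=0$, contraction gives $|\theta_0|\le q\alpha_0$, so $0<|\varphi|<\pi/2$.

Restrict $\alpha_0$ to a short interval, and start every itinerary with a long fixed string of zeros. For small $\epsilon$, $|\sin\varphi|$ then stays within a factor $1\pm\nu/2$ of a constant $\sigma_*>0$. Let $|\eta|$ range over a unit interval around $\sigma_*\gamma\tau$, with the sign of $\eta$ that these rays require.

For large $\tau$, the consistency condition $\epsilon=b|\sin\varphi(\epsilon)|/|\eta|$ is again a contraction. Each itinerary thus determines a ray $(s,\eta,k)$ whose $v$ is within a factor $1\pm\nu$ of $\gamma\tau$, and whose $k$ is at least $c\tau$.

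**Disjoint intervals.** Let $\omega$ consist of the initial zeros followed by $n$ blocks, where

$$n=\left\lfloor\frac{2(1-2\nu)\gamma\tau^2}{N\ell_*}\right\rfloor,\qquad2^n\ge\tfrac12e^{2(1-2\nu)\gamma^2\tau^2}.\tag{3.6}$$

Let $k_0$ and $k_1$ be the momenta for the itineraries $\omega\mathsf{000}\cdots$ and $\omega\mathsf{111}\cdots$, and let $I_\omega$ be the interval between them.

Interpolate linearly between the two contractions. This leaves the equations and estimates along $\omega$ intact, while $k$ moves continuously from $k_0$ to $k_1$. Every ray in $I_\omega$ therefore begins with the itinerary $\omega$. Hence the $2^n$ intervals are disjoint.

**Separation of the endpoints.** By (3.6), both endpoint rays finish $\omega$ at least $c\tau^2$ collisions before time $\tau-1$. During $[\tau-1,\tau]$ the first ray is horizontal up to $o(1)$. The second traverses a chord with $m=1$, whose slope is bounded below.

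For small $\nu$, their horizontal velocities therefore differ by at least $c\tau$, with a fixed sign, throughout some interval of length $c/\tau$. So their $x$-coordinates differ by at least a constant $3\delta_0$ for times $\sigma$ in a subset of $[\tau-1,\tau]$ of measure $c/\tau$.

Each of the $O(\tau^2)$ collisions magnifies small errors by a bounded factor. Hence $x_\sigma$ changes by at most $\delta_0$ within a distance $e^{-C\tau^2}$ of $k_0$ or $k_1$.

**The contribution of each interval.** Fix such a $\sigma$. Partition $I_\omega$ into $J\le C\tau^2$ pieces whose lengths double from each end toward the middle, with end pieces shorter than $e^{-C\tau^2}$. The averages of $x_\sigma$ over the two end pieces differ by at least $\delta_0$.

For adjacent pieces $I,I'$, the squared difference of the averages is at most $\frac92$ times the integral over $I\times I'$ of the squared difference quotient. Cauchy–Schwarz along the chain gives

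$$\iint_{I_\omega\times I_\omega}\left(\frac{x_\sigma(k)-x_\sigma(k')}{k-k'}\right)^2dk\,dk'\ge\frac{2\delta_0^2}{9J}\ge\frac c{\tau^2}.\tag{3.7}$$

The other factors in (3.3) are at least $c\,e^{-(1+\nu)^2\gamma^2\tau^2}$. Summing over $\omega$ and integrating over $s$, $\eta$ and $\sigma$,

$$\int_{\tau-1}^\tau f_b(\sigma)\,d\sigma\ge c\,\tau^{-3}\exp\Big(\big[2(1-2\nu)-(1+\nu)^2\big]\gamma^2\tau^2\Big).$$

Since $\nu$ is arbitrary, Fatou's lemma yields, for every stadium and every $b=B/\sqrt T\ge0$,

$$\boxed{\liminf_{T\to\infty}\frac1{\sqrt T}\int_{\tau-1}^\tau C_T\big(\sigma/\sqrt T\big)\,d\sigma\ge\exp\big[(\gamma^2-o(1))\,\tau^2\big]\qquad(\tau\to\infty).}\tag{3.8}$$

For the standard stadium $a=1$, we have $\gamma=\ln2/(2+2\sqrt2)$.

The Gaussian growth estimated classically in [2] thus holds as a lower bound for the quantum OTOC, with an additional factor $\sqrt T$. No finite exponent describes this regime. A fixed $b$ cannot lower $\gamma$, because the estimate uses particles with $v\simeq\gamma\tau$, which the field barely bends.

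### 3.3 Magnetic rigidity

Rigidity requires a stronger field. Let $B\ge1$, let $T$ and $t$ be arbitrary, and define

$$\mathcal E=\max(B,T),\qquad\varrho^{-2}=B\tanh\frac B{2T},\qquad\Lambda=2+B+T+\beta+|t|,\qquad w=C_0\,\varrho\sqrt{\ln\Lambda}.$$

The constant $C_0\ge1$ will be chosen large. Up to constants, $\varrho$ interpolates between the thermal cyclotron radius and the magnetic length. We assume $Lw\le|\Omega|/2$ and make the familiar division into edge and bulk [11] at distance $w$ from the wall.

Put $K=H-B\ge0$ and $g_z=e^{-\beta K/2}(\cdot,z)$. Then

$$C_T(t)=\frac{\int_\Omega\|[x(t),\Pi_x]g_z\|^2\,d^2z}{\int_\Omega\|g_z\|^2\,d^2z}.\tag{3.9}$$

**The edge.** For $\beta B\le1$, the diamagnetic inequality gives $e^{-\beta K}(z,z)\le eT/4\pi$. This diagonal decreases with $\beta$, so in all cases $\|g_z\|^2\le e\mathcal E/4\pi$. Since $Ke^{-\beta K}\le Te^{-\beta K/2}$, also $\|H^{1/2}g_z\|^2\le C\mathcal E^2$.

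The edge has area at most $Lw$. By (2.2), it contributes at most $C\mathcal E^2w$ to the numerator of (3.9), and at most $C\mathcal Ew$ to the denominator.

**The bulk.** Let $K_0$ be the counterpart of $K$ on the whole plane. Its heat kernel at complex time $\lambda$ is [9]

$$G_\lambda(\boldsymbol r)=\frac{B\,e^{i\vartheta(\boldsymbol r,z)}}{2\pi(1-e^{-2B\lambda})}\exp\Big(-\frac B4\coth(B\lambda)\,|\boldsymbol r-z|^2\Big),\tag{3.10}$$

where the real gauge phase $\vartheta$ does not depend on $\lambda$. On the segment $0<\lambda\le\beta/2$, and on the entire line $\operatorname{Re}\lambda=\beta/2$, we have $B\operatorname{Re}\coth(B\lambda)\ge\varrho^{-2}$. The kernel therefore keeps a width of order at most $\varrho$ for all real times.

Let $\chi_z$ be a cutoff equal to 1 within $w/2$ of $z$ and supported within $w$ of $z$. Call a quantity negligible if it is at most $\Lambda^Ce^{-w^2/32\varrho^2}$, with $C$ independent of $C_0$.

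For the above $\lambda$, the kernel and its derivatives of bounded order are negligible where $\nabla\chi_z\ne0$. Near $\lambda=0$, the inverse powers of $\lambda$ are absorbed using $B\coth B\lambda\ge1/\lambda$ and $w\ge B^{-1/2}$. Duhamel's formula, with source $[H,\chi_z]G_\lambda$, shows that $g_z-\chi_zG_{\beta/2}$ is negligible in the energy norm.

On the plane, $\boldsymbol\Pi(t)$ rotates uniformly and

$$x(t)=x+B^{-1}\big[\Pi_x\sin2Bt+\Pi_y(1-\cos2Bt)\big],\qquad[x(t),\Pi_x]=i\cos2Bt.$$

Each vector met in applying this commutator to $G_{\beta/2}$ has the form $\Psi=Q(\boldsymbol r,\boldsymbol\Pi)G_{\beta/2+i\sigma}$. Here $Q$ is a polynomial of degree at most two with bounded coefficients. For such $\Psi$, Duhamel's formula makes $e^{\pm itK}\chi_z\Psi-\chi_ze^{\pm itK_0}\Psi$ negligible in the energy norm, since the time integral costs only a factor $|t|$.

Applying this to each propagator in turn and taking $C_0$ large, we obtain

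$$[x(t),\Pi_x]g_z=i\cos(2Bt)\,g_z+O(\Lambda^{-2}).$$

Moreover $\|G_{\beta/2}\|^2=B/[2\pi(1-e^{-2\beta B})]\ge\mathcal E/4\pi$. The bulk fills at least half the table, so the denominator of (3.9) is at least $c\,\mathcal E$.

Combining edge and bulk gives, whenever $B\ge1$ and $Lw\le|\Omega|/2$,

$$\boxed{\big|C_T(t)-\cos^22Bt\big|\le C\max(B,T)\sqrt{\frac{\ln(2+B+T+\beta+|t|)}{B\tanh(B/2T)}},}\tag{3.11}$$

where $C$ and $C_0$ depend only on $\Omega$.

By (2.2), the natural ceiling of the OTOC is set by the energy scale $\mathcal E$. For $0<\mu\le1$, the OTOC can reach $1+\mu\mathcal E$ only if $w\ge c\mu$, that is, only if

$$|t|\ge\exp\big(c\mu^2B\tanh(B/2T)\big)-(2+B+T+\beta).$$

At fixed temperature this scrambling time is exponential in $B$. At high temperature the bound becomes effective for $B\gg\sqrt{T\ln T}$, only a logarithm above the fields covered by (3.8).

## 4 Guiding-center OTOCs at a hard wall

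For $B>0$, the guiding-center coordinates are $X=x+\Pi_y/B$ and $Y=y-\Pi_x/B$, with $[X,Y]=-i/B$. The linear growth found in [6] comes from an expansion in derivatives of the confining potential, which is unavailable at a hard wall. We use the spectral definition directly:

$$C^R_T(t)=\frac1Z\sum_{n,m}e^{-\beta E_n}|Q_t(\psi_m,\psi_n)|^2,\qquad Q_t(\Phi,\psi)=\langle X(t)\Phi,Y\psi\rangle-\langle Y\Phi,X(t)\psi\rangle.$$

Fix $T$, $B$ and one eigenfunction $\psi$. The form $Q_t$ is continuous on $\mathcal H^1_0$, where the eigenfunctions span a dense subspace. Hence $C_T^R(t)\ge c\,|Q_t(\Phi,\psi)|^2/\|\Phi\|^2$ for all nonzero $\Phi\in\mathcal H^1_0$.

Set $h=t$ and $\Phi=W_0F$. Take $F\in\mathcal D$ supported at such small $k$ that no ray returns to the wall by $\tau=1$. These rays are straight up to $O(h)$, so (W2) gives

$$X(t)\Phi=(hB)^{-1}W_0(kn_yF)+O(1).$$

On the wall, $Y\psi=in_x\partial_r\psi/B$. Integrating (2.3) over $r$, we find

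$$\sqrt t\,\langle X(t)\Phi,Y\psi\rangle\longrightarrow\frac i{B^2}\sqrt{\frac2\pi}\oint ds\int dk\;n_xn_y\,\overline F\,\partial_r\psi.\tag{4.1}$$

Since $\partial_r\psi$ vanishes on no arc, we can choose $F$ so that this limit is nonzero.

Up to $O(1)$, the second term of $Q_t$ has modulus $B^{-1}|\langle\Pi_x\Phi,e^{iHt}u\rangle|$, with $u=X\psi\in\mathcal H^1$. Split $u$ as in (2.5). For the part that vanishes on the wall,

$$\sqrt t\,|\langle\Pi_x\Phi,e^{iHt}u_2\rangle|\le\sqrt t\,\|\Phi\|\,\|H^{1/2}u_2\|\le C/\sqrt R.$$

For the other part, (W1) and the second half of (W3) give

$$\sqrt t\,\langle\Pi_x\Phi,e^{iHt}u_1\rangle=\langle e^{-iHt}W_0(PF),W_0F_R\rangle+o(1)\longrightarrow0.$$

Here (W3) applies because a regular perpendicular ray is on the wall at $\tau=1$ only for a discrete set of $k$. Letting $R\to\infty$, we see that nothing cancels (4.1). Thus, for every $T>0$ and $B>0$,

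$$\boxed{\liminf_{t\downarrow0}\;t\,C^R_T(t)>0.}\tag{4.2}$$

Although $C_T^R(0)=B^{-2}$, the correlator is unbounded immediately afterwards. In particular, the linear law of [6] does not hold for the hard-wall disk.

## 5 Conclusions

Both sides of the crossover reported in [6] now have analytic statements. For fields of order $\sqrt T$, the thermal OTOC of the stadium obeys the Gaussian lower bound (3.8). For $B\tanh(B/2T)$ large, scrambling is postponed exponentially by (3.11). The initial growth belongs to neither regime. It is linear, it is present in the integrable disk, and by (2.8) it measures the pressure on the wall.

These results have definite limits. Equation (3.3) is a lower bound. We expect equality, but proving it requires quantitative control of grazing rays, which we have not obtained. In (3.8) the limit $T\to\infty$ comes first, and $\gamma$ is not claimed to be optimal. The bound (3.11) is small relative to $\max(B,T)$, but it does not show that $C_T-\cos^22Bt$ tends to zero at fixed temperature.

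Formula (3.3) also suggests a question. It is a weighted squared $\mathcal H^{1/2}$ seminorm of the flow, whereas the classical OTOC is a squared $\mathcal H^1$ seminorm. Heuristically, stretching by $e^{\lambda t}$ at fixed energy should then produce a wall term of order $e^{\lambda t}$, compared with the classical $e^{2\lambda t}$. A matching upper bound would help decide whether hard walls halve the measured exponent.

## A Comments on geometric optics

### A.1 Regular rays

At fixed $v$, the magnetic bounce map preserves $ds\,d\eta$ [12]. The rays that next meet the wall tangentially or at a junction form a null set, and so do all their preimages. By Poincaré recurrence, the sum of the flight times diverges almost everywhere. Hence almost every ray is regular.

The perpendicular rays at $b=0$ need a separate argument. In a smooth table of positive curvature, collisions never accumulate [13], so all these rays are regular. In the stadium, those leaving a flat wall bounce between the flat walls forever.

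For those leaving a cap we use defocusing [14]. Suppose an infinitesimal beam leaves a cap at angle $\varphi$ to the normal and focuses at a distance $0<d\le\cos\varphi$. This holds initially, with $\varphi=0$ and $d=1$. The focus lies inside the disk that completes the cap, and so off the wall.

Both such disks lie in the stadium. The path length to the next cap collision, at angle $\varphi'$, therefore satisfies $l\ge2\max(\cos\varphi,\cos\varphi')$, so that $l-d\ge\cos\varphi'$. The mirror equation

$$\frac1{l-d}+\frac1{d'}=\frac2{\cos\varphi'}$$

then gives $0<d'\le\cos\varphi'$. By induction no focus lies on the wall, so each collision point has nonzero derivative with respect to $s$. Only countably many $s$ can therefore lead to a junction. Collisions do not accumulate, because successive chords in one cap are equal and passing between caps takes length at least $2a$.

### A.2 Propagation of wall states

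In the collar gauge, $h\boldsymbol A=-hB\,(r-\kappa r^2/2)\,ds$. For $F\in\mathcal D$, the integral in (2.3) is a Schwartz function of $\rho$ that vanishes at $\rho=0$. Each factor $r=h\rho$ therefore costs $O(h)$, and (W1) follows by differentiation.

For (W2), solve $|\nabla S_\pm-h\boldsymbol A|^2=v^2$ near the wall, with $S_\pm=\eta s$ and $\partial_rS_\pm=\pm k$ at $r=0$. This is possible because $k$ is bounded away from zero. Let $a_\pm$ solve the corresponding transport equations with boundary value $F$. Shrinking the support of $\zeta$ if necessary, set

$$U_F(\sigma)=\frac{\zeta(r)}{i\sqrt{2\pi h}}\int dk\,\big(a_+e^{iS_+/h}-a_-e^{iS_-/h}\big)\,e^{-iv^2\sigma/h}.\tag{A.1}$$

This function vanishes on the wall, and $U_F(0)=W_\eta F+O(h)$.

The $k$-derivatives of the phases are $\pm r-2k\sigma+O(r^2)$. Their $r$-derivatives do not vanish, so integrals of this form are bounded in $L^2$. For $0\le\sigma\le\sigma_0$, with $\sigma_0$ small, they are $O(h^\infty)$ where $\zeta'\ne0$. Thus $(ih\partial_\sigma-h^2H)U_F=O(h^2)$, and Duhamel's formula gives

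$$e^{-ih\sigma_0H}W_\eta F=U_F(\sigma_0)+O(h).\tag{A.2}$$

Applying (A.2) also to $v^2F$ shows that the error is $O(h)$ in the graph norm of $h^2H$.

At time $\sigma_0$ the incoming term in (A.1) is $O(h^\infty)$. The outgoing term is a Lagrangian state in the interior, with one phase-space point for each ray $(s,k)$. A pseudodifferential operator acts on it, up to $O(h)$, by multiplying $F(s,k)$ by its symbol at that point.

For the remaining time we use Egorov's theorem with transversal reflections. Consider states microlocalized in a compact set of interior points whose rays are regular and end in the interior. On these states an evolved observable acts, up to $O(h)$, as the pseudodifferential operator whose symbol is the classically evolved one.

This theorem is given in [15, 16] without a vector potential, and its proof is unchanged by one. A microlocal partition of unity reduces it to short intervals containing at most one reflection. On such an interval, one takes the whole-plane WKB propagator and subtracts the WKB solution with the same boundary values and the opposite normal kinetic momentum, as in (A.1). Only transversality is needed. The result is a microlocally unitary Fourier integral operator for the reflected flow, to which the ordinary Egorov theorem applies.

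We conclude that $\mathcal O(h\tau-h\sigma_0)\,U_F(\sigma_0)=U_{\mathcal O_\tau F}(\sigma_0)+O(h)$. Using (A.2) for $F$ and for $\mathcal O_\tau F$ proves (W2). All these estimates are uniform for $hB$ near $b$.

For (W3), suppose first that almost every ray is off the wall at time $\tau$. The functions allowed in (W2) are then dense in $L^2$. Taking $\mathcal O=x$ gives the first claim, and taking $\mathcal O$ to be a cutoff near the wall gives the second.

By Fubini's theorem this covers almost every $\tau$. For $F\in\mathcal D$, (2.2) and (W1) show that $x(h\tau)W_\eta F$ is Lipschitz in $\tau$, uniformly in $h$. The first claim therefore extends to every $\tau\ge0$, and then by density to every $F\in L^2$.
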